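\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\renewcommand{\labelenumi}{\itshape\roman{enumi}.)}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Hol}{\mathcal{O}}
\newcommand{\Alg}{\mathscr{A}(\Omega)}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\cl}{\overline{\Omega}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\argu}{\,\cdot\,}

\title{Convergent Wick Star Products on\\ Strictly Pseudoconvex Domains}
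\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega$ be a complex submanifold of the unit ball of $\CC^N$ or $\ell^2$ which continues transversally across the sphere. This includes all bordered Riemann surfaces and all bounded strictly pseudoconvex domains with real-analytic boundary. We prove that the canonical Wick star product of the induced K\"ahler metric, summed according to the order of differentiation, converges for every $\hbar>0$ on the space of all holomorphic functions on a Stein double of $\Omega$. It turns this space into a Fr\'echet $^*$-algebra with positive evaluation functionals. No symmetry is needed. The product is meromorphic in $\hbar$ and has the formal star product as its asymptotic expansion on $\Omega$. For all domains and metrics of this kind which are close to the Poincar\'e ball, the expansion holds in the Fr\'echet topology.
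\end{abstract}

\tableofcontents

\section{Introduction}

Every K\"ahler manifold carries a canonical formal star product in the sense of \cite{BFFLS}, the star product of Wick type \cite{Kar,BoW}. In order to give Planck's constant a numerical value one has to sum this series, and one has to find a space of functions which is closed under the sum. The second requirement is the serious one. Berezin's covariant symbols \cite{Ber} provide associative products with the right asymptotics on very general pseudoconvex domains, as Engli\v{s} has shown \cite{Eng}, but the space of symbols changes with $\hbar$.

A single Fr\'echet space on which the Wick product is continuous for a whole range of $\hbar$ has been found for $\CC^n$ in \cite{BRW} and for the Poincar\'e ball in \cite{BW}. Kraus, Roth, Sch\"otz and Waldmann \cite{KRSW} discovered that for the ball one can take the space of \emph{all} holomorphic functions on a doubled manifold. Schmitt \cite{Sch} extended this to semisimple coadjoint orbits, and in \cite{SS,HMRS} the product on the ball, respectively the disc, is written as a factorial series. We refer to \cite{Wal} for a survey. To our knowledge, all Wick products for which results of this kind are available live on locally homogeneous K\"ahler manifolds, and the proofs use explicit formulas supplied by the symmetry. In \cite{KRSW} it was asked whether Riemann surfaces of higher genus, and further sufficiently symmetric K\"ahler manifolds, can be reached. The route proposed there, by functions invariant under a Fuchsian group, gives a noncommutative algebra only for the disc itself \cite{KRSlW}.

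In this paper we remove the symmetry altogether. We consider an arbitrary finite-dimensional complex submanifold $\Omega$ of the Poincar\'e ball which continues transversally across the sphere, with the induced metric. The ambient ball may have infinite dimension. Then $\Omega$ can be a bordered Riemann surface of any genus, a large piece of any smooth affine variety, or any bounded strictly pseudoconvex domain with real-analytic boundary. We construct a Stein manifold $\hat\Omega\supseteq\Omega\times\Omega$ and show that the Wick product converges for all $\hbar>0$ on $\Hol(\hat\Omega)$ and makes it a Fr\'echet $^*$-algebra (Theorems~\ref{thm:algebra}, \ref{thm:positive} and~\ref{thm:series}). The product is meromorphic on the set $H=\CC\setminus\{0,-\frac{1}{2m}\mid m\in\NN\}$ known from the ball. As $\hbar\to0^+$, it is asymptotic in $\mathscr{C}^\infty(\Omega)$ to the formal product (Theorem~\ref{thm:limit}).

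The main step is a duality theorem. The Reeb flow of $\partial\Omega$ at imaginary times produces an increasing family of domains $\Omega_r$ with $\Omega_0=\Omega$. We prove that the coherent states put the holomorphic functions on $\Omega_r$ in duality with the antiholomorphic ones on $\Omega_{-r}$, without any loss in $r$ (Theorem~\ref{thm:duality}). This is a curved version of the duality of Martineau and Aizenberg for convex sets, see \cite{APS}. We compare the coherent state kernel with a Cauchy--Fantappi\`e kernel, an idea of Kerzman and Stein \cite{KS}, using the weighted formulas of \cite{BA,And}. Related Fredholm arguments identify the Drury--Arveson space of an embedded Riemann surface in \cite{APV,ARS}. The point here is that one and the same operator is Fredholm on all the $\Omega_r$, so that positivity at $r=0$ gives invertibility for every $r$.

Our results have two limitations. They do not concern compact manifolds, and on a Riemann surface the metric is the induced one and not the hyperbolic one. Moreover, for general $\Omega$ the Poisson bracket of two elements of $\Hol(\hat\Omega)$ may have poles off the diagonal. This is unavoidable if the tangent bundle of $\Omega$ is non-trivial (Proposition~\ref{prop:obstruction}). Near the Poincar\'e ball, however, it does not happen: for all small perturbations of the domain and the metric within our class, the full asymptotic expansion holds in the Fr\'echet topology of $\Hol(\hat\Omega)$ (Theorem~\ref{thm:frechetlimit}).

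Section~\ref{sec:prelim} introduces the domains, their doubles and the formal product. Section~\ref{sec:construction} contains the duality theorem and the construction of the algebra. In Section~\ref{sec:properties} we treat positivity, the convergence of the series, and the classical limit.

\section{Preliminaries: The Domains and their Star Product}
\label{sec:prelim}

We first describe the K\"ahler manifolds to be quantized and their coherent states. Then we construct the double and recall the formal star product. Cartan's Theorem~B and the Oka--Weil theorem, see \cite{Hor}, are used freely. Inner products are linear in the first argument. In a product $X\times X$ of complex manifolds, \emph{the second factor always carries the conjugate complex structure}. Thus a holomorphic function $f(z,w)$ on a connected neighbourhood of the diagonal is determined by $f(x):=f(x,x)$.

\subsection{Submanifolds of the Poincar\'e Ball}

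\begin{definition}[Transversal domain]
Let $X$ be a complex manifold of dimension $n\ge1$ and $F\colon X\to\ell^2$ an injective holomorphic immersion. Put
\[
\rho(z,w):=1-\langle F(z),F(w)\rangle\qquad\text{and}\qquad p(z):=\rho(z,z).
\]
We call $\Omega:=\{p>0\}$ a transversal domain if it is non-empty and connected, $\{p\ge0\}$ is compact, and $\D p\neq0$ on $\{p=0\}$. We endow it with the K\"ahler metric whose potential is $\varphi:=-\log p$.
\end{definition}

Since $-p$ is strictly plurisubharmonic, $\partial\Omega$ is a real-analytic strictly pseudoconvex hypersurface. In the following examples $X$ is a small neighbourhood of $\cl$. The embedding theorems quoted there are not used anywhere else.

\begin{example}\leavevmode
\begin{enumerate}
\item If $V\subseteq\CC^N$ is a closed complex submanifold, then for almost every $R$ each component of $V\cap\{|z|<R\}$ is a transversal domain with $F(z)=z/R$. So every connected Stein manifold is exhausted by transversal domains.
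\item By Stout \cite{Sto}, a compact bordered Riemann surface is embedded into the closed polydisc by three holomorphic functions $F_1,F_2,F_3$ of modulus one on the boundary. By reflection and Hopf's lemma, $F=(F_1,F_2,F_3)/\sqrt3$ makes its interior a transversal domain.
\item By Lempert \cite{Lem}, for a bounded strictly pseudoconvex domain $\Omega\subseteq\CC^n$ with real-analytic boundary there is a holomorphic embedding of a neighbourhood of $\cl$ into $\ell^2$ which maps $\partial\Omega$ to the unit sphere. By Hopf's lemma, $\Omega$ is a transversal domain.
\end{enumerate}
\end{example}

From now on a transversal domain is fixed. We have $2\RE\rho(z,w)=p(z)+p(w)+\|F(z)-F(w)\|^2$, and therefore
\begin{equation}\label{eq:re}
\RE\rho(z,w)\ge c\big(p(z)+p(w)+\operatorname{dist}(z,w)^2\big)\qquad\text{on }\cl\times\cl
\end{equation}
for an auxiliary Riemannian distance on $X$. Two further facts are inherited from the ball, see \cite[Thm.~2.2.2 and Prop.~5.1.2]{Rud}. The function $|\rho|^{1/2}$ satisfies the triangle inequality on $\cl$, and for $x\in\Omega$
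\begin{equation}\label{eq:moebius}
\frac{p(x)\rho(z,w)}{\rho(z,x)\rho(x,w)}=1-\langle\Theta_x(z),\Theta_x(w)\rangle
\qquad\text{with}\qquad
\Theta_x(z)=\frac{M_x\big(F(x)-F(z)\big)}{\rho(z,x)}.
\end{equation}
Here $M_x$ is a self-adjoint operator with $\sqrt{p(x)}\le M_x\le1$, and $\|\Theta_x\|<1$ on $\Omega$.

Throughout we use the parameter and the kernel
\[
\nu:=\frac{1}{2\hbar}\qquad\text{and}\qquad E(z,w):=\rho(z,w)^{-\nu},
\]
with the principal branch. So $\hbar\in H$ means $\nu\notin-\NN_0$. For $\nu>0$ the kernel
\[
E(z,w)=\sum_\gamma\frac{(\nu)_{|\gamma|}}{\gamma!}F(z)^\gamma\overline{F(w)^\gamma},
\]
where $(\nu)_k$ is the rising factorial, is the reproducing kernel of a Hilbert space $\Hil_\nu\subseteq\Hol(\Omega)$. We recall two facts from \cite{Aro}. If a reproducing kernel equals $\sum_i h_i(z)\overline{h_i(w)}$, then each $h_i$ belongs to its space and has norm at most one. In particular, $\Hil_\nu$ contains the polynomials in the components $F_j$ of $F$. Secondly,
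\begin{equation}\label{eq:aronszajn}
\|uv\|_{\mu+\nu}\le\|u\|_\mu\|v\|_\nu\qquad\text{for }u\in\Hil_\mu,\ v\in\Hil_\nu.
\end{equation}
The coherent state at $x\in\Omega$ is the unit vector $e_x^\nu:=p(x)^{\nu/2}E(\argu,x)$.

\subsection{The Double}

We enlarge and shrink $\Omega$ by the complexified Reeb flow. This is the classical way of solving the Cauchy problem for the homogeneous Monge--Amp\`ere equation, compare \cite{BB}.

\begin{lemma}\label{lem:flow}
There are a smooth flow $\psi_r$ on $X$ and a constant $C_0$ such that for all sufficiently small $\delta>0$ the domains $\Omega_r:=\psi_r(\Omega)$ have the following properties.
\begin{enumerate}
\item For $|r|\le\delta$ and $x,y\in\cl$ one has
\begin{equation}\label{eq:flow}
|\rho(\psi_rx,\psi_{-r}y)-\rho(x,y)|\le C_0|r|\,|\rho(x,y)|.
\end{equation}
\item $\Omega_\delta$ is Stein and carries a continuous plurisubharmonic function $U\ge-\delta$ with $\Omega_r=\{U<r\}$ and $\cl_r=\{U\le r\}$ for $|r|<\delta$.
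\end{enumerate}
\end{lemma}
\begin{proof}
The restriction $\theta$ of $\I\partial p$ to $\partial\Omega$ is a real-analytic contact form. Let $\xi$ be its Reeb field. The flow $\mathrm{Fl}_t\colon\partial\Omega\to X$ of $\xi$ extends holomorphically to small complex $t$. As $\D p(-J\xi)=-2$, the map $(x,r)\mapsto\mathrm{Fl}_{-\I r}(x)$ gives coordinates on a collar of $\partial\Omega$, with $\partial_r=-J\xi$ pointing outwards. Let $\psi_r$ be the flow of $\partial_r$, cut off outside a smaller collar.

The map $c_t=(\mathrm{Fl}_t,\mathrm{Fl}_{\bar t})\colon\partial\Omega\to X\times X$ depends holomorphically on $t$. The identities
\begin{equation}\label{eq:contact}
c_t^*\rho=0\qquad\text{and}\qquad c_t^*(\I\partial_z\rho)=\theta
\end{equation}
hold for real $t$, and hence for $t=-\I r$. So the restriction of $\rho(\psi_rx,\psi_{-r}y)-\rho(x,y)$ to $\partial\Omega\times\partial\Omega$ vanishes on the diagonal together with its $x$-derivative, and thus to second order. The $\mathscr C^2$-norm of this difference on $\cl\times\cl$ is $O(|r|)$. By Taylor's formula the difference is $O(|r|)(p(x)+p(y)+\operatorname{dist}(x,y)^2)$, and \eqref{eq:re} gives the first part.

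By \eqref{eq:contact}, at each point of a level set of the coordinate $r$ the real form $\theta$ is the restriction of a complex linear form. Hence $\ker\theta$ is the complex tangent space of the level set. Together with $\partial_r=-J\xi$ this gives $-\D r\circ J=\theta$ on the collar, that is, $2\I\partial\dbar r=\D\theta$. This form annihilates $\xi$ and $\partial_r$. It is positive on $\ker\theta$ for $r=0$, and so for small $r$. We take $U=\max\{r,-\delta\}$, extended by $-\delta$ to the interior. Finally, $(\delta-U)^{-1}-p$ is a strictly plurisubharmonic exhaustion of $\Omega_\delta$.
\end{proof}

We fix such a $\delta$ with $C_0\delta\le\frac12$. On $\cl_r\times\cl_{-r}$ the function $\rho$ then vanishes only at the points $(\psi_rx,\psi_{-r}x)$ with $x\in\partial\Omega$, and satisfies $|\arg\rho|\le2\pi/3$ elsewhere.

\begin{definition}[The double and its functions]
The double of $\Omega$ is
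\[
\hat\Omega:=\bigcup_{|r|<\delta}\Omega_r\times\Omega_{-r}=\big\{(z,w)\in\Omega_\delta\times\Omega_\delta\;\big|\;U(z)+U(w)<0\big\}.
\]
We put $\Alg:=\Hol(\hat\Omega)$, with the topology of locally uniform convergence and the involution $f^*(z,w):=\overline{f(w,z)}$.
\end{definition}

The double is a connected Stein manifold, and $E$ is holomorphic on it. For the ball it is given by $|z||w|<1$ and $|z|,|w|<\mathrm{e}^\delta$. Restriction to the diagonal identifies $\Alg$ with a $^*$-algebra of real-analytic functions on $\Omega$. It contains the $F_j$ and their conjugates, and so it is dense in $\mathscr C^\infty(\Omega)$.

The indices $r,s$ will always lie in $]-\delta,\delta[$. Let $\Hol(\cl_r)$ consist of the functions holomorphic near $\cl_r$, and let $P_r$ be its completion in the supremum norm $|\argu|_r$ on $\cl_r$. We write $\bar P_r$ for the space of complex conjugate functions.

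\begin{lemma}\label{lem:dense}
The space $\Hol(\Omega_\delta)$ is dense in every $P_r$. For $\nu>0$ and $r>0$, the functions $E(\argu,x)$ with $x\in\Omega$ span a dense subspace of $P_{-r}$.
\end{lemma}
\begin{proof}
The first claim is the Oka--Weil theorem for the compact set $\{U\le r\}$. The closed span in the second claim contains $\Hil_\nu$. So it suffices to approximate elements of $\Hol(\Omega_\delta)$ on $\cl$ by polynomials in the $F_j$. Fix $s>0$. By Dini's theorem and the Cauchy estimates, $F^N=(F_1,\dots,F_N)$ converges to $F$ with all derivatives on compact sets. For large $N$ and some $R>1$ it therefore embeds $\cl_s$ and satisfies $|F^N|>R$ on $\partial\Omega_s$. It then maps the neighbourhood $\Omega_s\cap\{|F^N|<R\}$ of $\cl$ onto a closed submanifold of the ball of radius $R$. Holomorphic functions on this submanifold extend to the ball by Theorem~B, and we take Taylor polynomials.
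\end{proof}

\subsection{The Formal Wick Product}

By Karabegov \cite{Kar}, there is a unique formal star product $f\star g=\sum_k\nu^{-k}C_k(f,g)$ on $\Omega$ with the following properties. The bidifferential operators $C_k$ differentiate $f$ only in holomorphic and $g$ only in antiholomorphic directions, and in every chart
\begin{equation}\label{eq:karabegov}
(\dbar_k\varphi)\star g=(\dbar_k\varphi)\,g+\nu^{-1}\dbar_kg.
\end{equation}
The coefficients of $C_k$ are polynomials in the derivatives of $\varphi_{j\bar k}=\partial_j\dbar_k\varphi$ and in the entries $\varphi^{j\bar k}$ of the inverse matrix. One has $C_1(f,g)=\varphi^{j\bar k}\partial_jf\,\dbar_kg$, and the Poisson bracket is $\{f,g\}=2\I(C_1(f,g)-C_1(g,f))$, as in \cite{KRSW}.

Already on the disc one cannot sum this series by powers of $\hbar$, because the poles of the product accumulate at $\hbar=0$. We sum it by the order of differentiation instead. The following formula inverts a Gram matrix, as is done for coadjoint orbits in \cite{AL}.

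\begin{definition}[Partial sums]\label{def:partial}
Let $\nu>0$ and $m\in\NN_0$. In a chart, let $S$ be the matrix $(\partial^\alpha\dbar^\beta p^{-\nu})_{|\alpha|,|\beta|\le m}$, and put
\[
f\star^{(m)}_\hbar g:=p^{\nu}\sum_{|\alpha|,|\beta|\le m}\dbar^\beta(gp^{-\nu})\,(S^{-1})_{\beta\alpha}\,\partial^\alpha(fp^{-\nu}).
\]
\end{definition}

Here $S(x)$ is the Gram matrix of the vectors $\dbar_x^\beta E(\argu,x)\in\Hil_\nu$. It is invertible since the polynomials in $F$ realize all jets at $x$. So $\star_\hbar^{(m)}$ is a bidifferential operator of order $m$ in each argument whose coefficients are rational in $\hbar$. We will see in Section~\ref{sec:properties} that it is independent of the chart and agrees with $\star$ up to order $\hbar^m$. At the origin of the ball it equals
\[
\sum_{|\alpha|\le m}\frac{\partial^\alpha f(0)\,\dbar^\alpha g(0)}{\alpha!\,(\nu)_{|\alpha|}}.
\]
For the ball we thus get the partial sums of the factorial series \cite{SS,HMRS} for the product of \cite{KRSW}.

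\section{The Construction of the Product}
\label{sec:construction}

The product will be the composition of the kernels $fE$ and $gE$ with respect to a bilinear form for which $E$ is the unit. We start from an explicit form for which this is true up to a compact operator, and then correct it.

\subsection{An Approximate Pairing}

Call a continuous kernel $k$ on $\cl_r\times\Omega_r$ \emph{weakly singular} if for some $\sigma>n$
\[
|k(\psi_rx,\psi_ry)|\le C\,p(y)^{\sigma-n-1}|\rho(x,y)|^{\frac12-\sigma}.
\]
Such kernels are integrated against a smooth volume form of $X$.

\begin{lemma}\label{lem:compact}
A weakly singular kernel defines a compact operator on $\mathscr C(\cl_r)$. Moreover, the integral $\int_{\partial\Omega}|\rho(x,y)|^{\frac12-n}\,\D S(y)$ is bounded for $x\in\cl$.
\end{lemma}
\begin{proof}
By \eqref{eq:re}, $|\rho(x,y)|$ is bounded below unless $x$ and $y$ are close to a common boundary point. There $\D p$ and $\D_y\IM\rho$ are independent, because $\theta\neq0$. So, uniformly in $x$, we can use coordinates $p=p(y)$, $t=\IM\rho(x,y)$ and $y'\in\RR^{2n-2}$ with $y'=0$ at $x$. In them $|\rho|\ge c(p+|t|+|y'|^2)$, which gives the second claim. For $0<\lambda<\min\{\frac12,\sigma-n\}$, scaling yields
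\[
\int_{\RR^{2n-1}}\big(p+|t|+|y'|^2\big)^{\lambda-\sigma}\,\D t\,\D y'=C\,p^{\,n+\lambda-\sigma}.
\]
Hence the region $p(y)\le\epsilon$ contributes $O(\epsilon^\lambda)$ to the operator norm. The operator is therefore a norm limit of operators with continuous kernels on $\cl_r\times\cl_r$.
\end{proof}

Let $(\zeta,\eta)$ denote the variables on $X\times X$, and put
\[
\varpi:=\frac{1}{n!}\Big(\frac{\I}{2\pi}\partial_\zeta\dbar_\eta(-\log\rho)\Big)^n,\qquad
c_\nu:=(\nu-1)\cdots(\nu-n),\qquad
\Gamma_r:=\{(\psi_rx,\psi_{-r}x)\mid x\in\Omega\}.
\]
On the diagonal $\Gamma_0$, the form $\varpi$ is a positive multiple of the K\"ahler volume. The form $\Lambda:=\rho^{n+1}\varpi$ is holomorphic and of top degree on all of $X\times X$. We also regard $\Gamma_r$ as the graph of the map $\zeta\mapsto\zeta^\vee:=\psi_{-2r}(\zeta)$ from $\Omega_r$ to $\Omega_{-r}$. For $\RE\nu>n$, $u\in\Hol(\cl_r)$ and $\bar v\in\Hol(\cl_{-r})$ let
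\begin{equation}\label{eq:B}
B_\nu(u,v):=c_\nu\int_{\Gamma_r}u(\zeta)\,v(\eta)\,\rho(\zeta,\eta)^\nu\,\varpi .
\end{equation}

\begin{lemma}\label{lem:B}
Let $r<s$, $u\in P_s$ and $v\in\bar P_{-r}$. Then \eqref{eq:B} gives the same value on all $\Gamma_t$ with $r<t<s$. The resulting bounded bilinear form $B_\nu$ on $P_s\times\bar P_{-r}$ extends holomorphically to $\nu\in\CC\setminus(-\NN_0)$.
\end{lemma}
\begin{proof}
The integrand is closed. For $\RE\nu>n+2$ its pullback under $(t,x)\mapsto(\psi_tx,\psi_{-t}x)$ is $\mathscr C^1$ up to the boundary and vanishes for $x\in\partial\Omega$. So the first claim follows from Stokes' theorem and analytic continuation.

By \eqref{eq:contact}, $\rho$ and $\dbar_\eta\rho$ have no common zero on $\cl_t\times\cl_{-t}$. On a Stein neighbourhood of this set, Theorem~B gives a holomorphic vector field $V$ tangent to the second factor and a holomorphic function $V_0$ with $V\rho+V_0\rho=1$. Put $L_\nu:=(\nu-n)V_0-\mathscr L_V$. For a holomorphic form $\Psi$ of top degree we then have
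\[
(\nu-n)\rho^{\nu-n-1}\Psi=\rho^{\nu-n}L_\nu\Psi+\D\big(\rho^{\nu-n}\iota_V\Psi\big).
\]
Since $Vu=0$ and $c_\nu/(\nu-n)=c_{\nu+1}/\nu$, applying Stokes' theorem $k$ times gives
\begin{equation}\label{eq:Bk}
B_\nu(u,v)=\frac{c_{\nu+k}}{(\nu)_k}\int_{\Gamma_t}u\,\rho^{\nu+k-n-1}\,L_{\nu+k-1}\cdots L_\nu(v\Lambda).
\end{equation}
The integral is holomorphic for $\RE\nu>n-k$. It is bounded by $C|u|_s|v|_{-r}$ by the Cauchy estimates.
\end{proof}

For $u\in P_s$ and $z\in\Omega_s$ we can now define
\[
(T_\nu u)(z):=B_\nu\big(u,E(z,\argu)\big),
\]
because $z\in\Omega_r$ for some $r<s$, and then $E(z,\argu)\in\bar P_{-r}$. The operators $T_\nu\colon P_s\to\Hol(\Omega_s)$ commute with restriction to smaller $s$.

\subsection{The Duality Theorem}

To compare $T_\nu$ with the identity, let $W\subseteq X$ be a coordinate ball. For $z,\zeta\in W$ and $\eta\in X$ put
\[
q_j:=\frac{1}{\rho(\zeta,\eta)}\int_0^1(\partial_j\rho)\big(\zeta+t(z-\zeta),\eta\big)\,\D t,
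\qquad
A:=\frac{\rho(z,\eta)}{\rho(\zeta,\eta)}=1+\sum_jq_j\,(z_j-\zeta_j),
\]
and
\[
\varpi_z:=\frac1{n!}\Big(\frac{\I}{2\pi}\sum_j\dbar_\eta q_j\wedge\D\zeta_j\Big)^n.
\]
Powers of $A$ are understood as quotients of the principal powers of $\rho$. In the bracket, the part with a double pole along $\rho(\zeta,\eta)=0$ is a product of two one-forms. So $\rho(\zeta,\eta)^{n+1}\varpi_z$ is holomorphic in all variables. It equals $\Lambda$ for $z=\zeta$. The next lemma is a case of the weighted formulas in \cite{BA}, and we include the short proof from \cite{And}.

\begin{lemma}\label{lem:CF}
Let $\RE\nu>n+2$, let $W'\Subset W$, and let $\chi\in\mathscr C_0^\infty(W)$ be equal to $1$ near the closure of $W'$. For $u\in\Hol(\cl_r)$ and $z\in W'\cap\Omega_r$ one has
\[
u(z)=c_\nu\int_{\Gamma_r}\chi\,u\,A^{-\nu}\varpi_z+\int_{\Omega_r}u(\zeta)\,k(z,\zeta).
\]
Here $k$ is continuous on $(W'\cap\cl_r)\times\Omega_r$, vanishes where $\D\chi(\zeta)=0$, and is $O(|\rho(\zeta,\zeta^\vee)|^{\RE\nu-n-1})$.
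\end{lemma}
\begin{proof}
Fix $z$ and substitute $\eta=\zeta^\vee$. Let $\nabla=\iota-\dbar$, where $\iota$ is the contraction with $2\pi\I\sum_j(\zeta_j-z_j)\partial_{\zeta_j}$. This is an antiderivation with $\nabla^2=0$. For $Q=\frac{\I}{2\pi}\sum_jq_j\D\zeta_j$ we have $1+\nabla Q=A-\dbar Q$. Hence
\[
\Xi:=(A-\dbar Q)^{n-\nu}=\sum_{l=0}^n\frac{(\nu-n)_l}{l!}A^{n-\nu-l}(\dbar Q)^l
\]
satisfies $\nabla\Xi=0$. Its scalar part is $1$ at $\zeta=z$, and its part of top degree is $c_\nu A^{-\nu}\varpi_z$. It equals $\rho(\zeta,\zeta^\vee)^{\nu-n-1}$ times a form which is smooth up to $\partial\Omega_r$, so its extension by zero is $\mathscr C^1$.

Let $b=\partial|\zeta-z|^2/(2\pi\I|\zeta-z|^2)$. The Bochner--Martinelli form $K=\sum_lb\wedge(\dbar b)^l$ satisfies $\nabla K=1-[z]$ as a current, where $[z]$ is the point mass at $z$. Therefore
\[
\nabla(\chi uK\wedge\Xi)=\chi u\,\Xi-u(z)[z]-u\,\dbar\chi\wedge K\wedge\Xi .
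\]
The part of top degree on the left is $\dbar$ of a compactly supported current, so its integral vanishes. This is the formula, with $k$ the part of top degree of $-\dbar\chi\wedge K\wedge\Xi$. The bound on $k$ holds because $|\zeta-z|$ and $|\rho(z,\zeta^\vee)|$ are bounded below on its support.
\end{proof}

\begin{proposition}\label{prop:fredholm}
For every $r$ and $\nu\in\CC\setminus(-\NN_0)$, the operator $T_\nu-\mathrm{id}$ is compact on $P_r$, and it depends holomorphically on $\nu$.
\end{proposition}
\begin{proof}
Let $u\in\Hol(\cl_r)$ and $z\in\Omega_r$, so that $(T_\nu u)(z)$ can be computed on $\Gamma_r$. By \eqref{eq:re} and \eqref{eq:flow}, both $\operatorname{dist}(z,\zeta)^2$ and $|\rho(\zeta,\eta)|$ are $O(|\rho(z,\eta)|)$ for $(\zeta,\eta)\in\Gamma_r$.

First let $\RE\nu>n+2$. Then $(T_\nu u)(z)=c_\nu\int_{\Gamma_r}uA^{-\nu}\varpi$, and $\rho(\zeta,\eta)^{n+1}(\varpi-\chi\varpi_z)=O(\operatorname{dist}(z,\zeta))$ for $z\in W'$. By Lemma~\ref{lem:CF} and a partition of unity in $z$, the operator $T_\nu-\mathrm{id}$ has a weakly singular kernel.

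For general $\nu$ choose $k$ with $\sigma:=\RE\nu+k>n+2$ and use \eqref{eq:Bk}. At $(\zeta,\eta)\in\Gamma_r$, the derivative of $\rho(z,\argu)$ along $V$ is
\[
1-V_0\,\rho(\zeta,\eta)+O(\operatorname{dist}(z,\zeta))=1+O\big(|\rho(z,\eta)|^{\frac12}\big).
\]
Consequently
\[
L_{\nu+k-1}\cdots L_\nu\big(E(z,\argu)\Lambda\big)=(\nu)_k\,\rho(z,\eta)^{-\nu-k}\Lambda+O\big(|\rho(z,\eta)|^{\frac12-\sigma}\big).
\]
So $T_\nu-T_{\nu+k}$ has a weakly singular kernel, too.

By Lemma~\ref{lem:compact}, $T_\nu-\mathrm{id}$ extends to a compact operator $P_r\to\mathscr C(\cl_r)$. It is holomorphic in $\nu$, since the kernels are and all bounds are locally uniform. Finally, each $u\in\Hol(\cl_r)$ lies in some $P_s$ with $s>r$, so $T_\nu u\in\Hol(\Omega_s)\subseteq P_r$. Hence the operator takes values in $P_r$.
\end{proof}

\begin{theorem}[Duality]\label{thm:duality}
There is a closed discrete subset $Z$ of $\CC\setminus(-\NN_0)$, disjoint from $]0,\infty[$, with the following property. For $\nu\notin Z\cup(-\NN_0)$ and all $r<s$ there are bounded bilinear forms $G_\nu$ on $P_s\times\bar P_{-r}$, compatible with restrictions, such that:
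\begin{enumerate}
\item $G_\nu$ is meromorphic on $\CC\setminus(-\NN_0)$, and $Z$ is its set of poles.
\item For $u\in P_s$, $v\in\bar P_{-r}$, $z\in\Omega_r$ and $w\in\Omega_{-s}$,
\begin{equation}\label{eq:reproduce}
G_\nu\big(u,E(z,\argu)\big)=u(z)\qquad\text{and}\qquad G_\nu\big(E(\argu,w),v\big)=v(w).
\end{equation}
\item For $\nu>0$ and $s>0$, the space $P_s$ is continuously included in $\Hil_\nu$, and $\langle u,u'\rangle_\nu=G_\nu(u,\overline{u'})$ for $u,u'\in P_s$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first show that $T_{n+1}$ is invertible on every $P_s$. Let $0<r<s$, $u\in P_s$ and $T_{n+1}u=0$. By Lemma~\ref{lem:dense}, $B_{n+1}(u,\argu)$ vanishes on $\bar P_{-r}$. Computing on $\Gamma_0$ we get
\[
0=B_{n+1}(u,\bar u)=n!\int_\Omega|u|^2p^{n+1}\varpi,
\]
so $u=0$. As $T_{n+1}$ is Fredholm of index zero, it is invertible on $P_s$ for $s>0$. For $s\le0$ its range is closed and contains the dense subspace $P_{\delta/2}$. So it is surjective, and again invertible.

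By the analytic Fredholm theorem, $T_\nu^{-1}$ is meromorphic on each $P_s$. We define
\begin{equation}\label{eq:G}
G_\nu(u,v):=B_\nu(T_\nu^{-1}u,v).
\end{equation}
These forms are compatible with restrictions. Their Laurent coefficients are determined by their values for $u,\bar v\in\Hol(\Omega_\delta)$, so the set $Z$ of poles does not depend on $r$ and $s$. The first identity in \eqref{eq:reproduce} holds by the definition of $T_\nu$.

Suppose that $\nu_0>0$ is a pole, with leading Laurent coefficient $G'$, and take $0<r<s$. The first identity in \eqref{eq:reproduce} gives $G'(u,\rho(z,\argu)^{-\nu_0})=0$ for all $z\in\Omega$. Then $G'=0$ by Lemma~\ref{lem:dense}, a contradiction.

Next let $\nu>0$, $0<r<s$ and $u\in P_s$. By the Hahn--Banach theorem, $G_\nu(u,\argu)$ is given by a measure $m$ on the compact subset $\cl_{-r}$ of $\Omega$, of total variation $O(|u|_s)$. So $u=\int E(\argu,\eta)\,\D m(\eta)$, and this integral converges in $\Hil_\nu$. It follows that $\langle u,u'\rangle_\nu=\int\overline{u'}\,\D m=G_\nu(u,\overline{u'})$, which is the third part.

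The third part implies the second identity in \eqref{eq:reproduce} for $\nu>0$, $\bar v\in\Hol(\Omega_\delta)$ and $w\in\Omega_{-\delta}$. The general case follows by density in $v$ and by the identity theorem in $w$ and in $\nu$.
\end{proof}

For the ball one has $\varpi_z=\varpi$, hence $T_\nu=\mathrm{id}$ and $Z=\emptyset$.

\subsection{The Fr\'echet Algebra}

Let $H_\Omega$ be the set of $\hbar\in H$ with $\frac1{2\hbar}\notin Z$. It contains $]0,\infty[$, and its complement in $H$ is discrete. Every point of $\hat\Omega$ lies in some $\Omega_r\times\Omega_{-s}$ with $r<s$. For such a point $(z,w)$ and $k\in\Alg$ we have $k(\argu,w)\in P_s$ and $k(z,\argu)\in\bar P_{-r}$.

\begin{definition}[Non-formal Wick product]
For $\hbar\in H_\Omega$, $f,g\in\Alg$ and $(z,w)\in\hat\Omega$ we put
\[
(f\star_\hbar g)(z,w):=\rho(z,w)^\nu\,G_\nu\big((fE)(\argu,w),(gE)(z,\argu)\big).
\]
\end{definition}

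\begin{theorem}[The Fr\'echet algebra]\label{thm:algebra}
Let $\Omega$ be a transversal domain. For every $\hbar\in H_\Omega$, and in particular for every $\hbar>0$, $\star_\hbar$ is a continuous associative product on $\Alg=\Hol(\hat\Omega)$ with unit $1$. For $f,g\in\Alg$ the map $\hbar\mapsto f\star_\hbar g\in\Alg$ is holomorphic on $H_\Omega$ and meromorphic on $H$.
\end{theorem}
\begin{proof}
Let $r<s$. The map $w\mapsto(fE)(\argu,w)\in P_s$ is antiholomorphic on $\Omega_{-s}$, and $z\mapsto(gE)(z,\argu)\in\bar P_{-r}$ is holomorphic on $\Omega_r$. Both are entire in $\nu$. Hence $f\star_\hbar g\in\Alg$, with the stated dependence on $\hbar$. For compact $K_1\subseteq\Omega_r$ and $K_2\subseteq\Omega_{-s}$ we get
\[
\sup_{K_1\times K_2}|f\star_\hbar g|\le C\sup_{\cl_s\times K_2}|f|\;\sup_{K_1\times\cl_{-r}}|g|,
\]
locally uniformly in $\hbar$. The two sets on the right are compact in $\hat\Omega$, so the product is continuous. By \eqref{eq:reproduce}, $1$ is a unit.

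For associativity let $k_i=f_iE$ for $i=1,2,3$, let $(z,w)\in\Omega_r\times\Omega_{-s}$, and choose $r<r'<s'<s$. Represent $G_\nu(k_1(\argu,w),\argu)$ on $\bar P_{-s'}$ by a measure $m_1$ on $\cl_{-s'}$. Likewise, represent $G_\nu(\argu,k_3(z,\argu))$ on $P_{r'}$ by a measure $m_3$ on $\cl_{r'}$. The two bracketings of $f_1\star_\hbar f_2\star_\hbar f_3$, evaluated at $(z,w)$ and multiplied by $E(z,w)$, are the two iterated integrals of $k_2(\zeta,\eta)$ against $\D m_3(\zeta)\,\D m_1(\eta)$. They agree because $k_2$ is continuous on the compact set $\cl_{r'}\times\cl_{-s'}\subseteq\hat\Omega$.
\end{proof}

\section{Properties of the Product}
\label{sec:properties}

It remains to relate $\star_\hbar$ to the formal star product. For $\hbar>0$ the product is an inner product of modified coherent states. This gives positivity and the convergence of the partial sums at once, and it leads to the classical limit on $\Omega$. Off the diagonal there is no such positivity, and we deform the cycle $\Gamma_r$ instead.

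\subsection{Positivity and Convergence of the Series}

For $\hbar>0$ and $z,w\in\Omega$, the third part of Theorem~\ref{thm:duality} gives
\begin{equation}\label{eq:inner}
(f\star_\hbar g)(z,w)=\frac{\rho(z,w)^\nu}{(p(z)p(w))^{\nu/2}}\,\big\langle f(\argu,w)e^\nu_w,\;g^*(\argu,z)e^\nu_z\big\rangle_\nu .
\end{equation}

\begin{theorem}[Positivity]\label{thm:positive}
For every $\hbar>0$, $(\Alg,\star_\hbar,{}^*)$ is a Fr\'echet $^*$-algebra. The evaluation functionals at all points of $\Omega$ are positive, and the algebra has a faithful, weakly continuous $^*$-representation on a pre-Hilbert space.
\end{theorem}
\begin{proof}
By \eqref{eq:inner}, $(f\star_\hbar g)^*=g^*\star_\hbar f^*$ holds on the diagonal, and hence on $\hat\Omega$. Also $(f^*\star_\hbar f)(x)=\|f^*(\argu,x)e_x^\nu\|_\nu^2\ge0$. The evaluation functionals are continuous and separate the elements of $\Alg$, so the direct sum of their GNS representations has the required properties.
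\end{proof}

Let $\Pi_x^m$ be the orthogonal projection of $\Hil_\nu$ onto the span of the vectors $\dbar_x^\beta E(\argu,x)$ with $|\beta|\le m$. These vectors represent the derivatives at $x$ and have the Gram matrix $S(x)$. So Definition~\ref{def:partial} says
\begin{equation}\label{eq:partial}
(f\star^{(m)}_\hbar g)(x)=\big\langle\Pi_x^m\big(f(\argu,x)e_x^\nu\big),\;g^*(\argu,x)e_x^\nu\big\rangle_\nu ,
\end{equation}
which is independent of the chart.

\begin{theorem}[Convergence of the Wick series]\label{thm:series}
For all $\hbar>0$ and $f,g\in\Alg$,
\[
f\star_\hbar g=fg+\sum_{m=1}^\infty\big(f\star_\hbar^{(m)}g-f\star_\hbar^{(m-1)}g\big),
\]
and the series converges absolutely and locally uniformly on $\Omega$.
\end{theorem}
\begin{proof}
The projections $\Pi_x^m$ increase strongly to the identity, since a function whose derivatives at $x$ all vanish is zero. By \eqref{eq:inner} and \eqref{eq:partial} the series therefore converges pointwise to $f\star_\hbar g$. For $g=f^*$ its terms are non-negative and continuous, and its sum is continuous. So the convergence is locally uniform by Dini's theorem. The general case follows from the Cauchy--Schwarz inequality.
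\end{proof}

\subsection{The Classical Limit}

\begin{lemma}\label{lem:vanish}
Let $K\subseteq\Omega$ be compact, $s>0$, and let $\gamma$ be a multiindex. Then
\[
\big\|(F-F(x))^\gamma\,a\,e_x^\nu\big\|_\nu\le C\,\nu^{-|\gamma|/2}\,|a|_s\qquad\text{for }x\in K,\ a\in P_s,\ \nu\ge2 .
\]
\end{lemma}
\begin{proof}
We may assume $K\subseteq\Omega_{-s}$. Put $N=|\gamma|$. By Theorem~\ref{thm:duality}, the function $a':=a\,\rho(\argu,x)^Ne_x^1$ satisfies $\|a'\|_1\le C|a|_s$. For $N=0$ we apply \eqref{eq:aronszajn} to $a'e_x^{\nu-1}$. Otherwise let $\mu=(\nu-1)/N$. By \eqref{eq:moebius},
\[
\rho(z,w)^{-\mu}=e_x^\mu(z)\overline{e_x^\mu(w)}\,\big(1-\langle\Theta_x(z),\Theta_x(w)\rangle\big)^{-\mu}.
\]
The linear term of the binomial series shows $\|\langle\Theta_x,\ell\rangle e_x^\mu\|_\mu\le\mu^{-1/2}\|\ell\|$ for $\ell\in\ell^2$. Moreover, $F_j-F_j(x)=\rho(\argu,x)\langle\Theta_x,\ell_j\rangle$ with $\|\ell_j\|\le p(x)^{-1/2}$. So our function is the product of $a'$ and $N$ factors of the form $\langle\Theta_x,\ell_j\rangle e_x^\mu$, and \eqref{eq:aronszajn} gives the claim.
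\end{proof}

We extend the potential by $\varphi(z,w)=-\log\rho(z,w)$. In a chart around $x\in\Omega$ consider the commuting operators
\[
Y_k:=\nu^{-1}\dbar_{w_k}+(\dbar_k\varphi)(z,w)-(\dbar_k\varphi)(x,x)=E^{-1}\circ\big(\nu^{-1}\dbar_{w_k}-(\dbar_k\varphi)(x,x)\big)\circ E,
\]
and put $y_\beta:=(Y^\beta1)(\argu,x)$. Then $y_\beta e_x^\nu$ lies in the range of $\Pi_x^{|\beta|}$, and the reproducing property gives
\begin{equation}\label{eq:exactY}
\big\langle y_\beta e_x^\nu,\;g^*(\argu,x)e_x^\nu\big\rangle_\nu=(Y^\beta g)(x).
\end{equation}

\begin{lemma}\label{lem:divide}
Let $f\in\Alg$, $x_0\in\Omega$ and $m,M\in\NN_0$. There is $s>0$ such that for $x$ near $x_0$
\[
f(\argu,x)=\sum_{|\beta|\le m}b_\beta\,y_\beta+\sum_{|\gamma|=m+1}(F-F(x))^\gamma a_\gamma+\nu^{-M}a .
\]
Here the second sum is finite, and $b_\beta$, $a_\gamma$, $a$ are polynomials in $\nu^{-1}$. The coefficients of $b_\beta$ lie in $\CC$ and those of $a_\gamma$ and $a$ in $P_s$. All degrees and coefficients are bounded uniformly in $x$.
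\end{lemma}
\begin{proof}
Choose $0<s<s'$ and a small coordinate ball $W\subseteq\Omega_{-s'}$ around $x_0$. We treat $x$ and $\bar x$ as independent variables and work in the ring $\mathcal R$ of holomorphic functions of $(z,x,\bar x)$ on the Stein manifold $\Omega_{s'}\times W\times W$. If $W$ is small, the functions $t_k=(\dbar_k\varphi)(z,x)-(\dbar_k\varphi)(x,x)$ are local coordinates in $z$ centred at $x$. So every element of $\mathcal R$ is a sum $\sum_{|\beta|\le m}b_\beta(x,\bar x)t^\beta$ plus a function which vanishes to order $m+1$ on $\{z=x\}$.

Finitely many $F_j$ embed $\Omega_{s'}$, and the corresponding differences $F_j(z)-F_j(x)$ generate the ideal sheaf of $\{z=x\}$. By Theorem~B the remainder equals $\sum_{|\gamma|=m+1}(F(z)-F(x))^\gamma a_\gamma$ with $a_\gamma\in\mathcal R$. Finally, $y_\beta-t^\beta\in\nu^{-1}\mathcal R[\nu^{-1}]$. Replacing $t^\beta$ by $y_\beta$ thus gives the decomposition with $M=1$ for every element of $\mathcal R$, and we iterate.
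\end{proof}

\begin{theorem}[Classical limit]\label{thm:limit}
For $f,g\in\Alg$ and $M\in\NN$ one has, as $\hbar\to0^+$,
\begin{equation}\label{eq:expansion}
f\star_\hbar g=\sum_{k<M}(2\hbar)^kC_k(f,g)+O(\hbar^M)
\end{equation}
in $\mathscr C^\infty(\Omega)$. In particular, $f\star_\hbar g\to fg$ and $\frac{\I}{\hbar}[f,g]_{\star_\hbar}\to\{f,g\}$. Moreover, $f\star_\hbar g-f\star_\hbar^{(m)}g=O(\hbar^{m+1})$ locally uniformly on $\Omega$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:vanish} and~\ref{lem:divide}, the vector $f(\argu,x)e_x^\nu$ has norm $O(1)$, and its distance from the range of $\Pi_x^m$ is $O(\nu^{-(m+1)/2})$. The same holds for $g^*$. The last claim follows from \eqref{eq:inner} and \eqref{eq:partial}.

Now take $m\ge2M$, and also at least as large as the orders of $C_0,\dots,C_{M-1}$. The two lemmas and \eqref{eq:exactY} give
\[
(f\star_\hbar g)(x)=\sum_{|\beta|\le m}b_\beta\,(Y^\beta g)(x)+O(\nu^{-M}),
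\]
locally uniformly in $x$. The formal product has the same value modulo $\nu^{-M}$. Indeed, for $k<M$ the number $C_k(f,g)(x)$ depends on $f$ only through the $m$-jet of $f(\argu,x)$ at $x$. So we may replace $f$ by $\sum_\beta b_\beta Y^\beta1$. By \eqref{eq:karabegov}, $Y_k$ is a left multiplication for $\star$, and hence $(Y^\beta1)\star g=Y^\beta g$. This proves \eqref{eq:expansion} locally uniformly.

On compact subsets of $\Omega$, \eqref{eq:inner} gives $|(f\star_\hbar g)(z,w)|\le C\exp(C\nu\operatorname{dist}(z,w)^2)$. By the Cauchy estimates, the derivatives of order $j$ of $f\star_\hbar g$ are therefore $O(\nu^{j/2})$ on the diagonal. Since $M$ is arbitrary, the interpolation inequalities for $\mathscr C^j$-norms yield the expansion for all derivatives.
\end{proof}

In general one cannot replace $\mathscr C^\infty(\Omega)$ by $\Alg$ in this theorem.

\begin{proposition}\label{prop:obstruction}
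If $\Alg$ is closed under the Poisson bracket, then the holomorphic tangent bundle of $\Omega$ is trivial.
\end{proposition}
\begin{proof}
The tensor $\varphi_{j\bar k}(z,w)$ is holomorphic on $\Omega\times\Omega$, and its inverse is meromorphic. By assumption, the contractions of the inverse with $\D F_i(z)$ and $\overline{\D F_l(w)}$ are holomorphic. These differentials span the cotangent spaces, so the inverse is holomorphic. For fixed $w$ it identifies all the spaces $T_z\Omega$ with one vector space.
\end{proof}

\subsection{The Classical Limit in the Fr\'echet Topology}

In this last subsection we assume that $X=\{z\in\CC^n\mid|z|<2\}$ and
\begin{equation}\label{eq:close}
\big|\rho(z,w)-\big(1-\langle z,w\rangle\big)\big|\le\varepsilon\qquad\text{on }X\times X,
\end{equation}
where $\varepsilon$ is small, depending only on $n$. For instance, $F(z)=(z,h(z))$ is allowed for every holomorphic $h\colon X\to\ell^2$ with $\|h\|^2\le\varepsilon$. Then $\Omega$ is strictly convex. We take $\delta$ so small that $C_0\delta\le\varepsilon$, that the $\Omega_r$ are convex and contained in $\{|z|<3/2\}$, and that the $\psi_r$ have Lipschitz constant at most $2$.

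Fix $r$. For $z\in\Omega_r$ and $w\in\Omega_{-r}$ we have to estimate integrals over $\Gamma_r$ which contain the $\nu$-th power of the cross ratio
\[
\kappa(\zeta,\eta):=\frac{\rho(z,w)\,\rho(\zeta,\eta)}{\rho(z,\eta)\,\rho(\zeta,w)} .
\]
As before, $\kappa^\nu$ is formed from the principal powers of $\rho$. On $\Gamma_r$ the modulus of $\kappa$ can exceed $1$, so we need better contours. For $x\in\partial\Omega_r$ and $\alpha,\beta\in\CC$ put
\begin{equation}\label{eq:param}
\zeta=z+\alpha(x-z),\qquad\eta=w+\bar\beta(x^\vee-w),
\end{equation}
and abbreviate $a=\rho(z,x^\vee)$, $b=\rho(x,w)$ and $d=\rho(z,w)$. Until the end of the next lemma, the implied constants depend only on $n$. By \eqref{eq:flow} and the properties of $\rho$ on $\cl$,
\begin{equation}\label{eq:abd}
|x-z|^2=O(|a|),\qquad|x^\vee-w|^2=O(|b|),\qquad|d|=O(|a|+|b|).
\end{equation}
The arguments of $a$ and $b$ have modulus at most $\frac\pi2+O(\varepsilon)$. The same is true for $\vartheta:=\arg(ab/d)$. To see this, note that the right hand side of \eqref{eq:moebius} has positive real part, let the base point tend to the boundary, and use \eqref{eq:flow}. We define circular arcs $I_x$ and $J_x$ from $0$ to $1$ by
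\[
I_x\colon\ \arg\frac{\alpha}{1-\alpha}=\arg a-\tfrac34\vartheta,
\qquad\qquad
J_x\colon\ \arg\frac{\beta}{1-\beta}=\arg b-\tfrac34\vartheta .
\]
These angles have modulus at most $\frac78\pi+O(\varepsilon)$, so the arcs have bounded length.

\begin{lemma}\label{lem:arcs}
Let $\alpha\in I_x$ and $\beta\in J_x$. Then $\zeta\in\Omega_r$ unless $\alpha=1$, and $\eta\in\Omega_{-r}$ unless $\beta=1$. Suppose in addition that one of the following holds:
\[
\text{(I)}\ \ \beta=1,\ |a|\le2|b|;\qquad
\text{(II)}\ \ \alpha=1,\ |b|\le|a|;\qquad
\text{(III)}\ \ |b|\le|a|\le2|b|.
\]
Then $|\rho(z,\eta)|\ge c\,(|1-\beta||d|+|\beta||a|)$ and $|\kappa|\le1-c\,|\alpha\beta ab|$ with $c=c(n)>0$.
\end{lemma}
\begin{proof}
By \eqref{eq:close}, the second derivatives of $\rho$ in its first variable are $O(\varepsilon)$. As long as $\zeta\in\cl_r$, linear interpolation and \eqref{eq:abd} therefore give, for every $\eta'\in\cl_{-r}$,
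\begin{equation}\label{eq:interpolate}
\rho(\zeta,\eta')=(1-\alpha)\rho(z,\eta')+\alpha\rho(x,\eta')+O\big(\varepsilon|\alpha||1-\alpha||a|\big).
\end{equation}
Write $[y,y']=\rho(y,y'^\vee)$ for $y,y'\in\cl_r$. By \eqref{eq:flow} we have $[y',y]=\overline{[y,y']}(1+O(\varepsilon))$, and $[z,z]=p_0(1+O(\varepsilon))$ with $p_0>0$. Let $\alpha\ne1$ and $\gamma=\alpha/(1-\alpha)$. We use \eqref{eq:interpolate} successively for $\eta'=x^\vee$, $z^\vee$ and $\zeta^\vee$, and get
\begin{align*}
[\zeta,x]&=(1-\alpha)\,a\,(1+O(\varepsilon)),\\
[\zeta,z]&=(1-\alpha)\big(p_0+\gamma\bar a+O(\varepsilon)(p_0+|\gamma a|)\big),\\
[\zeta,\zeta]&=|1-\alpha|^2\big(p_0+2\RE(\gamma\bar a)+O(\varepsilon)(p_0+|\gamma a|)\big).
\end{align*}
On $I_x$ we have $\RE(\gamma\bar a)=|\gamma a|\cos\frac34\vartheta\ge\frac13|\gamma a|$. So $[\zeta,\zeta]\neq0$, and the arc, which starts at $z$, cannot meet $\partial\Omega_r$ before its end point. The claim for $\eta$ is symmetric.

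For the estimates write, with divided differences,
\[
\rho(\zeta,w)=d+\alpha D_1,\qquad\rho(z,\eta)=d+\beta D_2,\qquad\rho(\zeta,\eta)=d+\alpha D_1+\beta D_2+\alpha\beta D_{12}.
\]
Put $\epsilon_1=\varepsilon|1-\alpha||a|$ and $\epsilon_2=\varepsilon|1-\beta||b|$. Since $\rho(x,x^\vee)=0$, we obtain as in \eqref{eq:interpolate}
\[
D_1=b-d+O(\epsilon_1),\qquad D_2=a-d+O(\epsilon_2),\qquad D_{12}=d-a-b+O(\epsilon_1+\epsilon_2).
\]
In each of the three cases, $\epsilon_1+\epsilon_2=O(\varepsilon\min\{|a|,|b|\})$. With \eqref{eq:abd} it follows that
\[
\rho(z,\eta)\rho(\zeta,w)-d\,\rho(\zeta,\eta)=\alpha\beta(D_1D_2-dD_{12})=\alpha\beta ab\,(1+O(\varepsilon)).
\]
By the choice of the arcs, the angle between $\alpha b$ and $(1-\alpha)d$ is $|\vartheta|/4\le\pi/7$. So is the angle between $\beta a$ and $(1-\beta)d$. Hence
\[
\rho(\zeta,w)=\big((1-\alpha)d+\alpha b\big)(1+O(\varepsilon)),\qquad\rho(z,\eta)=\big((1-\beta)d+\beta a\big)(1+O(\varepsilon)),
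\]
which gives the bound for $\rho(z,\eta)$. Moreover,
\[
1-\kappa=\frac{\alpha b}{(1-\alpha)d+\alpha b}\cdot\frac{\beta a}{(1-\beta)d+\beta a}\cdot(1+O(\varepsilon)).
\]
Both fractions have modulus at most $1$ and argument at most $\pi/7$ in modulus. As $2\cos(2\pi/7)>1.24$, we get $|\kappa|^2\le1-\frac15|1-\kappa|$ for small $\varepsilon$. The denominators are bounded, and the claim follows.
\end{proof}

Write $\D\mu=\prod_j\frac{\I}{2\pi}\D\zeta_j\wedge\D\bar\eta_j$. For $h$ holomorphic near $\cl_r\times\cl_{-r}$ put
\[
\mathcal I(h):=c_\nu\int_{\Gamma_r}h\;\rho(z,\eta)\,\kappa^\nu\,\rho(\zeta,\eta)^{-n-1}\,\D\mu .
\]

\begin{lemma}\label{lem:contour}
For every compact $K\subseteq\Omega_{-r}$ there is $C>0$ such that $|\mathcal I(h)|\le C\log\nu\,\sup_{\cl_r\times\cl_{-r}}|h|$ for all $z\in\Omega_r$, $w\in K$ and $\nu\ge n+3$.
\end{lemma}
\begin{proof}
The integrand $\Psi$ is a closed $\mathscr C^1$-form on the convex set $\cl_r\times\cl_{-r}$. It vanishes on chains on which $\zeta$ or $\eta$ is constant. We pull it back to $\partial\Omega_r\times[0,1]^2$ by \eqref{eq:param}. The face $\beta=1$, together with $\{z\}\times\Omega_{-r}$, is a chain with the same boundary as $\Gamma_r$. So $\int_{\Gamma_r}\Psi=\pm\int_{\beta=1}\Psi$. Let $\chi(x)$ be a fixed smooth function of $|a|/|b|$ which is $0$ for $|a|\le|b|$ and $1$ for $|a|\ge2|b|$. Stokes' theorem for $\chi\Psi$ gives
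\[
\int_{\Gamma_r}\Psi=\pm\int_{\beta=1}(1-\chi)\Psi\pm\int_{\alpha=1}\chi\Psi\pm\int_{\partial\Omega_r\times[0,1]^2}\D\chi\wedge\Psi .
\]
For fixed $x$ the integrands are holomorphic in $\alpha$ and $\beta$ on the convex sets where $\zeta\in\Omega_r$ and $\eta\in\Omega_{-r}$, and continuous on their closures. By Lemma~\ref{lem:arcs} we may replace the intervals by $I_x$ and $J_x$. The three terms then belong to the cases (I), (II) and (III).

From here on, constants may depend on $K$, but not on $z$ or $\nu$. The numbers $|b|$, $|d|$ and $|\rho(\zeta,w)|$ are bounded below, and $\D\chi$ is bounded. The coefficient of $\D\mu$ in $\Psi$ is thus at most
\[
C\sup|h|\;|\kappa|^{\nu-n-1}\,|\rho(z,\eta)|^{-n}.
\]
In the cases (II) and (III), $|a|$ and $|\rho(z,\eta)|$ are bounded below as well, and $|\kappa|\le1-c|\alpha\beta|$. The pullback of $\D\mu$ contributes a factor $O(|\beta|^{n-1})$, respectively $O(|\alpha\beta|^{n-1})$. So these two terms are $O(\nu^{-n})$ and $O(\nu^{-n}\log\nu)$ times $\sup|h|$.

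In case (I) the second fraction in the formula for $1-\kappa$ equals $1$, so that $|\kappa|\le1-c|\alpha|$. Here $\rho(z,\eta)=a$, and $\D\mu$ contributes $O(|\alpha|^{n-1}|x-z|)$. By \eqref{eq:abd} this term is at most $C\nu^{-n}\sup|h|\int_{\partial\Omega_r}|a|^{\frac12-n}\,\D S(x)$. The integral is bounded by Lemma~\ref{lem:compact} and \eqref{eq:flow}. Since $c_\nu\le\nu^n$, the lemma follows.
\end{proof}

\begin{theorem}[Classical limit near the Poincar\'e ball]\label{thm:frechetlimit}
For every $n$ there is $\varepsilon>0$ with the following property. If a transversal domain satisfies \eqref{eq:close} and $\delta$ is sufficiently small, then all $C_k$ map $\Alg\times\Alg$ to $\Alg$, and the expansion \eqref{eq:expansion} holds in the Fr\'echet topology of $\Alg$.
\end{theorem}
\begin{proof}
We use the coordinate ball $W=X$ and work on $\{|z|,|\zeta|,|\eta|<3/2\}$. There $\varpi_z=\rho(\zeta,\eta)^{-n-1}\mathcal J\,\D\mu$ with a holomorphic function $\mathcal J(z,\zeta,\eta)=1+O(\varepsilon)$. In particular, $\det(\varphi_{j\bar k})$ has no zeros on $\hat\Omega$, which proves the first claim.

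Since $\mathcal J\ne0$, we can write $\varpi=\big(1+\sum_j(z_j-\zeta_j)N_j\big)\varpi_z$ with holomorphic $N_j(z,\zeta,\eta)$. For the same reason, $(\zeta,q)$ are local coordinates for fixed $z$, as long as $\rho(\zeta,\eta)\ne0$. In them $\varpi_z$ has constant coefficients. By Cramer's rule, $\partial/\partial q_j$ is $\rho(\zeta,\eta)$ times a vector field $V_j$ which is holomorphic everywhere and differentiates only $\eta$. Also
\[
(z_j-\zeta_j)A^{-\nu}=-\frac{1}{\nu-1}\frac{\partial}{\partial q_j}A^{1-\nu}.
\]
We apply Lemma~\ref{lem:CF} with $\chi=1$ near $\cl_r$ and integrate by parts. For large $\nu$ and $u\in\Hol(\cl_r)$ this gives
\[
(T_\nu u-u)(z)=\frac{c_\nu}{\nu-1}\int_{\Gamma_r}u\,A^{-\nu}\rho(z,\eta)\,N\,\varpi_z
\qquad\text{with}\qquad N=\sum_jV_jN_j .
\]

For $w$ in a compact set $K\subseteq\Omega_{-r}$ consider the operator $T_{\nu,w}:=E(\argu,w)^{-1}\circ T_\nu\circ E(\argu,w)$ on $P_r$. The last formula says $(T_{\nu,w}u-u)(z)=(\nu-1)^{-1}\mathcal I(uN\mathcal J)$. By Lemma~\ref{lem:contour}, $\|T_{\nu,w}-\mathrm{id}\|=O(\nu^{-1}\log\nu)$, so $\|T_{\nu,w}^{-1}\|\le2$ for large $\nu$. Then $T_\nu$ is injective, hence invertible, also on $P_s$ for $s>r$. So $u:=T_{\nu,w}^{-1}f(\argu,w)$ lies in $\Hol(\cl_r)$, and by \eqref{eq:G}
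\[
(f\star_\hbar g)(z,w)=\mathcal I\bigg(\frac{u(\zeta)\,g(z,\eta)\,\mathcal J(\zeta,\zeta,\eta)}{\rho(z,\eta)}\bigg).
\]
By Lemma~\ref{lem:contour} this is $O(\log\nu)$ on compact subsets of $\Omega_r\times\Omega_{-r}$. As $r$ is arbitrary, the same holds on compact subsets of $\hat\Omega$.

Let $R_M\in\Alg$ be the remainder in \eqref{eq:expansion}. It is $O(\log\nu)$ on compact subsets of $\hat\Omega$. By Theorem~\ref{thm:limit} it is $O(\nu^{-M})$ on a fixed closed ball in the diagonal, which is not pluripolar. Let $L\subseteq\hat\Omega$ be compact. By the two-constants theorem \cite{Kli} there is $\lambda>0$, independent of $M$, with $R_M=O(\nu^{-\lambda M}\log\nu)$ on $L$. Choose $M'\ge M$ with $\lambda M'>M$. Then $R_M=R_{M'}+O(\nu^{-M})=O(\nu^{-M})$ on $L$.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AL} \textsc{Alekseev, A., Lachowska, A.:} \emph{Invariant $*$-products on coadjoint orbits and the Shapovalov pairing}. Comment. Math. Helv. \textbf{80} (2005), 795--810.

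\bibitem{APV} \textsc{Alpay, D., Putinar, M., Vinnikov, V.:} \emph{A Hilbert space approach to bounded analytic extension in the ball}. Commun. Pure Appl. Anal. \textbf{2} (2003), 139--145.

\bibitem{And} \textsc{Andersson, M.:} \emph{Integral representation with weights I}. Math. Ann. \textbf{326} (2003), 1--18.

\bibitem{APS} \textsc{Andersson, M., Passare, M., Sigurdsson, R.:} \emph{Complex Convexity and Analytic Functionals}. Birkh\"auser, Basel, 2004.

\bibitem{ARS} \textsc{Arcozzi, N., Rochberg, R., Sawyer, E.:} \emph{Carleson measures for the Drury--Arveson Hardy space and other Besov--Sobolev spaces on complex balls}. Adv. Math. \textbf{218} (2008), 1107--1180.

\bibitem{Aro} \textsc{Aronszajn, N.:} \emph{Theory of reproducing kernels}. Trans. Amer. Math. Soc. \textbf{68} (1950), 337--404.

\bibitem{BFFLS} \textsc{Bayen, F., Flato, M., Fr{\o}nsdal, C., Lichnerowicz, A., Sternheimer, D.:} \emph{Deformation theory and quantization}. Ann. Phys. \textbf{111} (1978), 61--151.

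\bibitem{BB} \textsc{Bedford, E., Burns, D.:} \emph{Holomorphic mapping of annuli in $\CC^n$ and the associated extremal function}. Ann. Scuola Norm. Sup. Pisa \textbf{6} (1979), 381--414.

\bibitem{BRW} \textsc{Beiser, S., R\"omer, H., Waldmann, S.:} \emph{Convergence of the Wick star product}. Commun. Math. Phys. \textbf{272} (2007), 25--52.

\bibitem{BW} \textsc{Beiser, S., Waldmann, S.:} \emph{Fr\'echet algebraic deformation quantization of the Poincar\'e disk}. J. reine angew. Math. \textbf{688} (2014), 147--207.

\bibitem{Ber} \textsc{Berezin, F. A.:} \emph{Quantization}. Math. USSR Izv. \textbf{8} (1974), 1109--1165.

\bibitem{BA} \textsc{Berndtsson, B., Andersson, M.:} \emph{Henkin--Ramirez formulas with weight factors}. Ann. Inst. Fourier \textbf{32}.3 (1982), 91--110.

\bibitem{BoW} \textsc{Bordemann, M., Waldmann, S.:} \emph{A Fedosov star product of Wick type for K\"ahler manifolds}. Lett. Math. Phys. \textbf{41} (1997), 243--253.

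\bibitem{Eng} \textsc{Engli\v{s}, M.:} \emph{Weighted Bergman kernels and quantization}. Commun. Math. Phys. \textbf{227} (2002), 211--241.

\bibitem{HMRS} \textsc{Heins, M., Moucha, A., Roth, O., Sugawa, T.:} \emph{Peschl--Minda derivatives and convergent Wick star products on the disk, the sphere and beyond}. arXiv:2308.01101.

\bibitem{Hor} \textsc{H\"ormander, L.:} \emph{An Introduction to Complex Analysis in Several Variables}. Third edition, North-Holland, Amsterdam, 1990.

\bibitem{Kar} \textsc{Karabegov, A. V.:} \emph{Deformation quantizations with separation of variables on a K\"ahler manifold}. Commun. Math. Phys. \textbf{180} (1996), 745--755.

\bibitem{KS} \textsc{Kerzman, N., Stein, E. M.:} \emph{The Szeg\H{o} kernel in terms of Cauchy--Fantappi\`e kernels}. Duke Math. J. \textbf{45} (1978), 197--224.

\bibitem{Kli} \textsc{Klimek, M.:} \emph{Pluripotential Theory}. Clarendon Press, Oxford, 1991.

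\bibitem{KRSlW} \textsc{Kraus, D., Roth, O., Schlei{\ss}inger, S., Waldmann, S.:} \emph{Strict Wick-type deformation quantization on Riemann surfaces: Rigidity and obstructions}. arXiv:2308.01114.

\bibitem{KRSW} \textsc{Kraus, D., Roth, O., Sch\"otz, M., Waldmann, S.:} \emph{A convergent star product on the Poincar\'e disc}. J. Funct. Anal. \textbf{277} (2019), 2734--2771. arXiv:1803.02763.

\bibitem{Lem} \textsc{Lempert, L.:} \emph{Imbedding strictly pseudoconvex domains into a ball}. Amer. J. Math. \textbf{104} (1982), 901--904.

\bibitem{Rud} \textsc{Rudin, W.:} \emph{Function Theory in the Unit Ball of $\CC^n$}. Springer, New York, 1980.

\bibitem{Sch} \textsc{Schmitt, P.:} \emph{Strict quantization of coadjoint orbits}. J. Noncommut. Geom. \textbf{15} (2021), 1181--1249.

\bibitem{SS} \textsc{Schmitt, P., Sch\"otz, M.:} \emph{Wick rotations in deformation quantization}. Rev. Math. Phys. \textbf{34} (2022), 2150035.

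\bibitem{Sto} \textsc{Stout, E. L.:} \emph{On some algebras of analytic functions on finite open Riemann surfaces}. Math. Z. \textbf{92} (1966), 366--379.

\bibitem{Wal} \textsc{Waldmann, S.:} \emph{Convergence of star products: from examples to a general framework}. EMS Surv. Math. Sci. \textbf{6} (2019), 1--31.

\end{thebibliography}
}
\end{document}
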